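\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\enn}{\operatorname{End}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rhom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\lot}{\otimes^{\mathbb{L}}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\dq}{A/^{\mathbb{L}}\kern -2pt AeA}
\newcommand{\m}{\mathfrak{m}}
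\newcommand{\T}{\mathcal{T}}

\title{Hochschild homology and the derived contraction algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Booth's derived version of the Donovan--Wemyss conjecture: the derived contraction algebra $Q$ of an isolated contraction of a rational curve in a smooth variety determines the completed local ring $R$ of the base. We show that a suitable Hochschild homology group of $Q$ is isomorphic, as an $R$-module, to the Tjurina algebra. It follows formally that the Tjurina algebra is the image of $HH^0(Q)$ in the endomorphism ring of that group, and the Mather--Yau theorem then recovers $R$. Singularity categories are not used.
\end{abstract}

\section{Introduction}
A flopping contraction of a smooth threefold collapses a rational curve to an isolated hypersurface singularity, and one would like to read off the singularity from an invariant of the curve. Donovan and Wemyss \cite{DW} attached to the curve a finite-dimensional algebra, the \textbf{contraction algebra}, and conjectured that it suffices. Booth \cite{dca} refined their invariant to a differential graded algebra (\textbf{dga}), the \textbf{derived contraction algebra}, and proved that the refinement does suffice. In this paper we reprove Booth's theorem by computing one Hochschild homology group.

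\subsection{The derived Donovan--Wemyss conjecture}
The statement is as follows; the terms are defined in \S\ref{construction}.

\begin{thma}[\ref{main}]
Consider two isolated contractions of a rational curve in a smooth variety, and let $R$ and $R'$ be the completed local rings of the bases at the images of the curves. If the two derived contraction algebras are quasi-isomorphic, then $R$ and $R'$ are isomorphic $k$-algebras.
\end{thma}

This is \cite[Theorem A]{dca}. Its precise form \cite[3.2.5]{dca} assumes that the curves are irreducible and that the two varieties have equal dimension. We need neither assumption. The other results of \cite{dca}, on deformations and on mutation, are not treated here.

The proof in \cite{dca}, which draws on \cite{dqdefm}, has three stages. The first rebuilds the dg singularity category of $R$ from the derived contraction algebra $Q$. For this one identifies $Q$ with a truncation of the stable endomorphism dga of a maximal Cohen--Macaulay module, finds an essentially unique periodicity class, inverts it, and shows that the module generates. The second is the theorem of Hua and Keller \cite[5.9]{HK} that the zeroth Hochschild cohomology of the dg singularity category is the Tjurina algebra. This rests on Keller's comparison with singular Hochschild cohomology \cite{Kel18}, on the smoothness of the bounded derived category of an algebraic model of $R$, and on the classical Hochschild calculation for hypersurfaces. The third is the Mather--Yau theorem, by which the Tjurina algebra and the dimension determine $R$.

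Booth's extension of the theorem to singular varieties \cite{sing} also passes through the Hua--Keller theorem, as does the proof of the original conjecture by Jasso, Keller and Muro \cite{JKM}. A second proof of the original conjecture is given in \cite{KLW}. A version of Theorem A for derived Morita equivalence appears in \cite{Boo26}; we have seen the statement of that result but not its proof, and make no comparison with it.

\subsection{Hochschild homology}
We keep the Mather--Yau theorem, and replace the first two stages by a formula.

\begin{thmb}[\ref{formula} and \ref{geomlem}]
Let $Q$ be the derived contraction algebra of a contraction as in Theorem A, and let $T$ be the Tjurina algebra of $R$. For all sufficiently large $i\equiv\dim R \pmod 2$ there is an isomorphism of $k$-algebras
$$T\;\cong\;\operatorname{im}\big(HH^0(Q)\longrightarrow \enn_k HH_i(Q)\big).$$
\end{thmb}

The idea is as follows. The dga $Q$ is the derived quotient of an $R$-algebra $A$ of finite global dimension by an idempotent $e$ with $eAe=R$. A long exact sequence relates the Hochschild homologies of $R$, $A$ and $Q$, and $A$ contributes nothing in high degrees. The classical calculation for $R$ then gives $HH_i(Q)\cong T$ as $R$-modules. A quasi-isomorphism has no reason to respect this module structure. However, the operators coming from $HH^0(Q)$ are all $R$-linear and include the multiplications by elements of $R$, and a cyclic module has no other $R$-linear endomorphisms. So the ring structure of $T$ is obtained without computing any cup products, or even $HH^0(Q)$ itself.

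The plan of reaching the Mather--Yau theorem through Hochschild theory is due to Hua \cite{Hua} and Hua--Keller \cite{HK}, following Dyckerhoff's calculations for matrix factorisations \cite{Dyc}. The long exact sequence is a case of Keller's localisation theorem \cite{Kel98}, and is recorded for derived quotients in \cite[\S3.4]{sing}. The Hochschild homology of an affine hypersurface was computed in \cite{Wol,BACH}. What we add is the observation that these suffice, once one lets $HH^0(Q)$ act on a cyclic homology group. We prove the forms of them that we need. Apart from the constructions that define $Q$ and textbook material, we quote only Tate's resolution (\ref{tate}) and the Mather--Yau theorem (\ref{my}).

\subsection{Notation and conventions}
We work over an algebraically closed field $k$ of characteristic zero. Algebras, dgas, their morphisms and unlabelled tensor products are over $k$, and modules are right modules by default. It is convenient to use homological degrees, so $H_i=H^{-i}$ and $H_i(W[1])=H_{i-1}(W)$. For a dga $Z$ we write $D(Z)$ for the unbounded derived category and put $Z^\env\coloneqq Z^{\mathrm{op}}\otimes Z$, so that $D(Z^\env)$ is the derived category of bimodules. When we say that $A$ is an algebra over a commutative ring $R$, the image of $R$ is understood to be central.

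\subsection{Structure of the paper}
Section 2 contains the definitions and the quoted results. In Section 3 we prove the formula of Theorem B for algebras of finite global dimension. In Section 4 we apply it to contractions and deduce Theorem A.

\section{Preliminaries}
In this section we define the invariant that appears in Theorem B, and collect standard facts about derived quotients and hypersurfaces.

\subsection{The action on Hochschild homology}\label{action}
Let $Z$ be a dga and $N$ a dg $Z$-bimodule. The \textbf{Hochschild complex} $C(Z,N)=\bigoplus_{j\geq0}N\otimes Z^{\otimes j}[j]$ computes $N\lot_{Z^\env}Z$, and its homology groups are denoted $HH_i(Z,N)$. As a functor of $N$ it is exact, and it preserves quasi-isomorphisms and filtered colimits. We omit $N$ from the notation when $N=Z$. Recall that $HH^0(Z)=\enn_{D(Z^\env)}(Z)$.

\begin{defn}
Let $\T_i(Z)$ be the image of the $k$-algebra map
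$$HH^0(Z)\longrightarrow \enn_k HH_i(Z),\qquad \phi\longmapsto HH_i(Z,\phi).$$
\end{defn}

Restriction along a quasi-isomorphism $Z\to Z'$ is an equivalence $D(Z'^{\,\env})\to D(Z^\env)$ which takes $Z'$ to $Z$ and commutes with the functors $HH_i$. Hence quasi-isomorphic dgas have isomorphic algebras $\T_i$.

Suppose now that $A$ is an algebra over a commutative $k$-algebra $R$, and let $N$ be a complex of $A$-bimodules. Left multiplication by $r\in R$ is a bimodule endomorphism of $N$, and it commutes with all bimodule maps. It therefore makes $C(A,N)$ into a complex of $R$-modules, and $HH_i(A,-)$ into a functor from $D(A^\env)$ to $R$-modules. We always use this action of $R$.

\subsection{The derived quotient}
Let $A$ be an algebra with an idempotent $e$, and put $R\coloneqq eAe$. We use the explicit model of the derived quotient given by Braun, Chuang and Lazarev \cite[9.6]{BCL}; see also \cite[\S3]{sing}.

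\begin{defn}
The \textbf{derived quotient} $Q=\dq$ is the dga obtained from $A$ by freely adjoining an element $h$ of homological degree $1$, subject to $eh=he=h$, with $dh=e$.
\end{defn}

Thus $Q_0=A$, $H_0(Q)=A/AeA$ and $Q_{j+1}=Ae\otimes R^{\otimes j}\otimes eA$, where each tensor sign stands for an $h$. By the Leibniz rule, the differential is the bar differential. Writing $B$ for the bar resolution of $R$, with $B_j=R\otimes R^{\otimes j}\otimes R$, we obtain an exact sequence of complexes of $A$-bimodules
\begin{equation}\label{ses}
0\to A\to Q\to Y[1]\to 0,\qquad Y\coloneqq Ae\otimes_RB\otimes_ReA.
\end{equation}

\begin{lem}[cf.\ {\cite[6.2]{BCL}}]\label{epi}
The restriction functors $D(Q)\to D(A)$ and $D(Q^\env)\to D(A^\env)$ are fully faithful. Moreover $HH_i(A,N)\cong HH_i(Q,N)$, naturally in $N\in D(Q^\env)$.
\end{lem}
\begin{proof}
Since $e$ is a boundary, $Qe$ is acyclic. As a left module each $Y_j$ is a sum of copies of $Ae$, so $Q\lot_AY$ is acyclic. By \eqref{ses}, the multiplication $Q\lot_AQ\to Q$ is then a quasi-isomorphism. Consequently so are the counits $N\lot_AQ\to N$, for a $Q$-module $N$, and $Q\lot_AN\lot_AQ\to N$, for a $Q$-bimodule $N$. This proves full faithfulness. Finally,
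$$N\lot_{A^\env}A\;\simeq\; N\lot_{Q^\env}(Q\lot_AA\lot_AQ)\;\simeq\; N\lot_{Q^\env}Q$$
for every $Q$-bimodule $N$.
\end{proof}

\subsection{Hypersurfaces}\label{hyp}
From now on $P\coloneqq k\llbracket x_1,\ldots,x_n\rrbracket$, and $R=P/(f)$ is an isolated hypersurface singularity with maximal ideal $\m$. In characteristic zero, being isolated means that the \textbf{Milnor algebra} $J\coloneqq P/(\partial_1f,\ldots,\partial_nf)$ is finite-dimensional. In particular the $\partial_jf$ form a regular sequence in $P$. The \textbf{Tjurina algebra} is
$$T=T_f\coloneqq J\otimes_PR=R/(\partial_1f,\ldots,\partial_nf).$$

\begin{thm}[Mather--Yau \cite{MY}; in this form {\cite[2.1]{GP}}]\label{my}
Let $P/(f)$ and $P/(f')$ be isolated hypersurface singularities. If $T_f\cong T_{f'}$ as $k$-algebras, then $P/(f)\cong P/(f')$ as $k$-algebras.
\end{thm}

\begin{thm}[Tate {\cite[Theorem 4]{Tate}}]\label{tate}
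Let $u_1,\ldots,u_n$ be a regular sequence in a commutative noetherian local ring $S$. Let $a=\sum_jc_ju_j$ be a nonzerodivisor, and put $E\coloneqq S/(a)$. Then $S/(u_1,\ldots,u_n)$ has the $E$-free resolution
$$F=\bigoplus_{j,m\geq0}\Lambda^j(E^n)\,t_m,\qquad d(\omega\,t_m)=\iota_u(\omega)\,t_m+(c\wedge\omega)\,t_{m-1}.$$
Here $\Lambda^j(E^n)\,t_m$ has degree $j+2m$, the map $\iota_u$ is the Koszul differential, $c=(c_1,\ldots,c_n)$, and $t_{-1}=0$.
\end{thm}

Hochschild complexes are built from uncompleted tensor products, whereas $R$ is complete. Local cohomology will let us ignore the difference. Call an $R$-module \textbf{torsion} if each of its elements is killed by a power of $\m$. For a complex $W$ of $R$-modules put
$$\Gamma W\coloneqq (R\to R[x_1^{-1}])\otimes_R\cdots\otimes_R(R\to R[x_n^{-1}])\otimes_RW,$$
where each two-term complex lies in homological degrees $0$ and $-1$. The functor $\Gamma$ is exact, preserves quasi-isomorphisms, and comes with a natural surjection $\Gamma W\to W$.

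\begin{lem}\label{gamma}
The homology of $\Gamma W$ is torsion. If $H_i(W)$ is torsion for all $i\geq m$, then $H_i(\Gamma W)\to H_i(W)$ is an isomorphism for all $i\geq m$.
\end{lem}
\begin{proof}
Inverting any $x_j$ makes $\Gamma W$ contractible, which gives the first claim. The kernel of $\Gamma W\to W$ has a finite filtration with quotients $W[(x_{j_1}\cdots x_{j_s})^{-1}][-s]$, where $s\geq1$. Under the hypothesis, these have no homology in degrees $\geq m-1$.
\end{proof}

\section{Recovering the Tjurina algebra}
In this section we compute Hochschild homology in high degrees, first for $R$ and then for the derived quotient, and read off the Tjurina algebra. We keep the notation of \S\ref{hyp}.

\subsection{The base}
The following adapts the calculation of \cite{Wol,BACH} to the complete ring $R$.

\begin{prop}\label{base}
If $i\geq n$ and $i\equiv n\pmod2$, then $H_i(\Gamma C(R))\cong T$ as $R$-modules.
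\end{prop}
\begin{proof}
We begin by writing down a small substitute for $C(R)$. Take new variables $y_1,\ldots,y_n$ and put $S\coloneqq k\llbracket x,y\rrbracket/(f(y))$ and $E\coloneqq S/(f(x))$. We view $E$-modules as $R$-bimodules, with $x$ acting on the left and $y$ on the right. The ring $S$ is a power series ring over the right-hand copy of $R$ in the variables $u_j\coloneqq x_j-y_j$. So the $u_j$ form a regular sequence with quotient $R$, and $S$ is flat over $R$. The element $f(x)$ is a nonzerodivisor on the closed fibre $k\llbracket x\rrbracket$. By the local criterion for flatness \cite[Corollary to 22.5]{Mat}, it is a nonzerodivisor on $S$, and $E$ is flat as a right $R$-module.

Write $f(x)-f(y)=\sum_jc_ju_j$ in $k\llbracket x,y\rrbracket$, so that $c_j\equiv\partial_jf$ modulo $(u_1,\ldots,u_n)$. Then \ref{tate} gives an $E$-free resolution $F$ of $R$. Put
$$K\coloneqq F\otimes_ER=\bigoplus_{j,m\geq0}\Lambda^j(R^n)\,t_m,\qquad d(\omega\,t_m)=(df\wedge\omega)\,t_{m-1},$$
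where $df=(\partial_1f,\ldots,\partial_nf)$.

Next we show that $\Gamma C(R)\simeq\Gamma K$. Since $B$ is a projective bimodule resolution of $R$, there is a bimodule chain map $B\to F$ lifting the identity of $R$. It induces an $R$-linear chain map
$$\psi\colon C(R)=B\otimes_{R^\env}R\longrightarrow F\otimes_ER=K.$$
Both $B$ and $F$ are flat on the right, and $E\otimes_Rk=R$. So $B\otimes_Rk\to F\otimes_Rk$ is a comparison map between two free resolutions of the left $R$-module $k$, and hence a homotopy equivalence. Applying $k\otimes_R-$ shows that $\psi\otimes_Rk$ is a quasi-isomorphism. The cone $W$ of $\psi$ is therefore a complex of free $R$-modules, in nonnegative degrees, such that $N\otimes_RW$ is acyclic for $N=k$. By extensions and filtered unions the same holds for every torsion module $N$, and by truncation for every bounded complex $N$ with torsion homology. Taking $N=\Gamma R$ shows that $\Gamma\psi$ is a quasi-isomorphism.

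It remains to compute the homology of $K$. Let $\Lambda^j(R^n)\,t_m$ be a nonzero summand of degree $i\geq n$. Then $m\geq1$ or $j=n$, so the homology of $K$ at this summand is the $j$th cohomology of the Koszul complex $(\Lambda^\bullet(R^n),df\wedge-)$. This is $\tor^P_{n-j}(J,R)$, because the $\partial_jf$ form a regular sequence in $P$. These Tor groups are finite-dimensional, and they vanish for $n-j\geq2$ since $R$ has projective dimension one over $P$. Hence $H_i(K)$ is torsion for all $i\geq n$, and is $J\otimes_PR=T$ if in addition $i\equiv n\pmod2$. By \ref{gamma} we have $H_i(\Gamma K)\cong H_i(K)$ in this range.
\end{proof}

\subsection{Algebras of finite global dimension}

\begin{setup}[Algebraic]\label{algsetup}
Let $A$ be a module-finite $R$-algebra of finite global dimension $g$. Let $e\in A$ be an idempotent such that $R\to eAe$ is an isomorphism and $A/AeA$ is finite-dimensional. Put $Q\coloneqq\dq$.
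\end{setup}

\begin{prop}\label{hh}
In Setup \ref{algsetup}, let $i>\max(n,g+1)$ and $i\equiv\dim R\pmod2$. Then $HH_i(A,Q)\cong T$ as $R$-modules.
\end{prop}
\begin{proof}
For a complex $N$ of $A$-bimodules, form $\Gamma N$ using the left action of $R$. This is again a complex of bimodules, and $\Gamma C(A,N)\cong C(A,\Gamma N)$. We apply this exact functor to the three terms of \eqref{ses}.

\emph{The term $Q$.} The homology of $Q$ is a module over $A/AeA$, so it is torsion. By \ref{gamma} the map $\Gamma Q\to Q$ is a quasi-isomorphism, and so $\Gamma C(A,Q)\simeq C(A,Q)$.

\emph{The term $Y$.} The bimodules $Y_j=Ae\otimes R^{\otimes j}\otimes eA$ are projective, so $C(A,Y)\simeq Y\otimes_{A^\env}A$. The map $a\otimes v\otimes b\mapsto ba\otimes v$ identifies the latter complex $R$-linearly with $C(R)$. Hence $\Gamma C(A,Y)\simeq\Gamma C(R)$.

\emph{The term $A$.} As $k$ is algebraically closed, a simple finite-dimensional $A$-bimodule has the form $N=L'\otimes L$, with $L'$ a left and $L$ a right module. Then $C(A,N)$ is the bar complex computing $\tor^A_*(L,L')$, so $HH_j(A,N)=0$ for $j>g$. This vanishing passes to extensions and filtered unions. The homology bimodules of $\Gamma A$ are torsion, and $R$ acts centrally on them. Since $A$ is finite over $R$, they are unions of finite-dimensional bimodules. They lie in finitely many degrees, all $\leq0$, and we conclude that $H_j(\Gamma C(A,A))=0$ for $j>g$.

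Since $i-1>g$, the long exact sequence now gives $HH_i(A,Q)\cong H_{i-1}(\Gamma C(R))$. As $\dim R=n-1$, this is $T$ by \ref{base}.
\end{proof}

\begin{thm}\label{formula}
For $i$ as in \ref{hh}, there is an isomorphism of $k$-algebras $\T_i(Q)\cong T$.
\end{thm}
\begin{proof}
Put $H\coloneqq HH_i(A,Q)$. By \ref{epi}, the algebra $\T_i(Q)$ is isomorphic to the image of
$$\enn_{D(A^\env)}(Q)\longrightarrow\enn_k(H).$$
This image lies in $\enn_R(H)$, because $HH_i(A,-)$ is a functor to $R$-modules (\S\ref{action}). It contains multiplication by each $r\in R$, which is induced by left multiplication by $r$ on $Q$. But $H$ is the cyclic $R$-module $T$, by \ref{hh}. So these multiplications exhaust $\enn_R(H)$, and the image is $\enn_R(T)\cong T$.
\end{proof}

\section{The derived contraction algebra}
In this section we recall how the derived contraction algebra is defined, and check that Section 3 applies to it. We then show that it determines the dimension, and prove Theorem A.

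\subsection{The construction}\label{construction}
By an \textbf{isolated contraction} of a rational curve in a smooth variety we mean the following. It is \cite[Setup 3.1.1]{dca} with smooth source, except that we allow reducible curves.

\begin{setup}[Geometric]\label{geomsetup}
We are given noetherian normal integral $k$-schemes $X$ and $X_\con$, with $X$ regular and $X_\con$ Gorenstein, and a crepant projective birational morphism $\pi\colon X\to X_\con$ with $\mathbb{R}\pi_*\mathcal{O}_X=\mathcal{O}_{X_\con}$. There is a closed point $p$ such that $\pi$ is an isomorphism over $X_\con\setminus\{p\}$, and the reduced fibre over $p$ is a union of rational curves. The completed local ring $R$ of $X_\con$ at $p$ is an isolated hypersurface singularity.
\end{setup}

The case $X_\con=\spec R$ is included. Put $U\coloneqq X\times_{X_\con}\spec R$. Van den Bergh \cite[3.2.8]{VdB} constructs a tilting bundle $\mathcal{V}=\mathcal{O}_U\oplus\mathcal{N}$ on $U$. Writing $A\coloneqq\enn_U(\mathcal V)$, we thus have an $R$-linear equivalence
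\begin{equation}\label{tilt}
\rhom_U(\mathcal V,-)\colon D^b(\operatorname{coh}U)\longrightarrow D^b(\operatorname{mod}A).
\end{equation}
Let $e\in A$ be the projection onto $\mathcal{O}_U$.

\begin{defn}[{\cite[\S3.1]{dca}}]
The \textbf{derived contraction algebra} of $\pi$ is $Q\coloneqq\dq$.
\end{defn}

In \cite{dca} repeated summands of $\mathcal V$ are discarded, and $A$ is identified with the endomorphism ring of the $R$-module $H^0(U,\mathcal V)$. Our arguments apply to any choice of $\mathcal V$.

\begin{lem}\label{geomlem}
The pair $(A,e)$ satisfies the conditions of Setup \ref{algsetup}, and $A/AeA\neq0$.
\end{lem}
\begin{proof}
Since $U$ is proper over $R$, the algebra $A$ is module-finite, and $eAe=H^0(U,\mathcal O_U)=R$. At a prime $\mathfrak q\neq\m$ the localisation $A_{\mathfrak q}$ is a matrix algebra over $R_{\mathfrak q}$, in which $e$ has rank one. So $A/AeA$ is supported at $\m$, and is finite-dimensional.

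The closed points of $U$ lie over $p$, where $U$ and $X$ have the same completed local rings. Hence $U$ is regular, and by \eqref{tilt} we have $\ext^j_A(A/\rad A,A/\rad A)=0$ for $j\gg0$. For a module-finite algebra over a complete local ring, this means that the global dimension is finite.

Finally, let $\nu\colon\mathbb P^1\to U$ be the normalisation of one of the contracted curves. The sheaf $\nu_*\mathcal O(-1)$ is nonzero and has no cohomology. Its image under \eqref{tilt} therefore has nonzero homology killed by $e$, and so $AeA\neq A$.
\end{proof}

\subsection{Recovering the base}

\begin{lem}\label{dim}
In Setup \ref{geomsetup}, the quasi-isomorphism class of $Q$ determines $d\coloneqq\dim R$.
\end{lem}
\begin{proof}
Let $L\in D(Q)$ be any nonzero object whose homology is finite-dimensional and concentrated in degree zero. By \ref{geomlem}, one such object is $A/AeA$. We claim that $d$ is the largest $j$ with $\ext^j_Q(L,L)\neq0$.

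By \ref{epi} and \eqref{tilt}, these Ext groups are the cohomology groups of $W\coloneqq\rhom_U(\mathcal F,\mathcal F)$, where $\mathcal F$ is the perfect complex on $U$ corresponding to $L$. They have finite length over $R$. By crepancy the relative dualising complex of $U$ over $R$ is $\mathcal O_U$, so Grothendieck duality gives $\rhom_R(W,R)\simeq W$. Since $R$ is Gorenstein, on finite length modules $\ext^j_R(-,R)$ vanishes for $j\neq d$ and is the $k$-linear dual for $j=d$. Hence $\ext^j_Q(L,L)$ is dual to $\ext^{d-j}_Q(L,L)=\ext^{d-j}_A(L,L)$, which is zero for $j>d$ and nonzero for $j=d$.
\end{proof}

\begin{thm}[derived Donovan--Wemyss conjecture]\label{main}
Let $\pi$ and $\pi'$ be contractions as in Setup \ref{geomsetup}, with completed local rings $R$ and $R'$ and derived contraction algebras $Q$ and $Q'$. If $Q$ and $Q'$ are quasi-isomorphic, then $R\cong R'$ as $k$-algebras.
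\end{thm}
\begin{proof}
By \ref{dim} the two rings have the same dimension $d$, so $R=P/(f)$ and $R'=P/(f')$ for the same power series ring $P$. Choose a sufficiently large $i\equiv d\pmod 2$. By \ref{geomlem} and \ref{formula},
$$T_f\;\cong\;\T_i(Q)\;\cong\;\T_i(Q')\;\cong\;T_{f'}$$
as $k$-algebras. Now apply \ref{my}.
\end{proof}

\begin{ex}
For the Atiyah flop, $Q\simeq k[\eta]$ with $\eta$ of homological degree $2$ \cite[\S4.2]{dca}. Then $HH_*(Q)=k[\eta]\oplus k[\eta]\,d\eta$ with $d\eta$ of degree $3$. So $\T_i(Q)=k$ for every odd $i\geq3$, and this is indeed the Tjurina algebra of $x_1x_2-x_3x_4$.
\end{ex}

\begin{rmk}
Finite global dimension is what removes the term $A$ in the proof of \ref{hh}. Our argument therefore does not give the later extension to singular $X$ in \cite{sing}.
\end{rmk}

\end{document}
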